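\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\XX}{\mathfrak X}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\qe}{\mathsf e}
\newcommand{\qr}{\mathsf r}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\dist}{dist}

\title{The Sample Complexity of Gromov--Wasserstein Distances\\ on Arbitrary Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

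\begin{document}
\maketitle

\begin{abstract}
We determine how fast the $(p,q)$-Gromov--Wasserstein (GW) distance can be estimated from samples on arbitrary metric measure spaces of bounded diameter, for all $p\ge1$ and $q>0$. The error of the plug-in estimator is controlled by the GW quantization numbers of either one of the two spaces, with no hypothesis on the other. For every nontrivial class of metric spaces, the minimax exponent equals $1/(d\vee2p)$, where $d$ is the quantization dimension of the class, and the plug-in estimator attains it. Uniformly consistent estimation is possible if and only if the distance functions have finite fat-shattering dimension at every scale. Thus neither smoothness nor a bound on covering numbers is necessary. For $p=1$ and up to logarithms, the minimax rate is $n^{-1/2}$ on weighted trees and $n^{-1/(h-1)}$ on weighted graphs without a $K_h$ minor. On the ball of an infinite-dimensional Hilbert space it is exactly $(\log n)^{-1/2}$, for every $p$. Earlier rates need Euclidean or Riemannian structure on one space, or covering bounds on both. Our upper bound combines local duality along a random halving of the sample with a Gaussian comparison of Kantorovich potentials.
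\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(\X,d_\X,\mu)$ and $(\Y,d_\Y,\nu)$ be complete separable metric spaces of diameter at most $1$, equipped with Borel probability measures. For $p\ge1$ and $q>0$, their $(p,q)$-Gromov--Wasserstein (GW) distance \cite{memoli,sturm} is
\begin{equation}\label{eq:GW}
D_{p,q}(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\Bigl(\iint\bigl|d_\X(x,x')^q-d_\Y(y,y')^q\bigr|^p\,d\gamma(x,y)\,d\gamma(x',y')\Bigr)^{1/p},
\end{equation}
where $\Pi(\mu,\nu)$ denotes the set of couplings. Other finite diameters are covered by scaling. Write $\hat\mu_n$ and $\hat\nu_m$ for the empirical measures of independent i.i.d.\ samples from $\mu$ and $\nu$.

The distance~\eqref{eq:GW} was designed to compare spaces that share no ambient geometry, such as graphs, trees and shapes. M\'emoli \cite[Theorem~5.1(e)]{memoli} proved that its empirical version is consistent on all compact spaces. Rates are known in much less generality.

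For Euclidean spaces, Zhang et al.~\cite{zhang} showed that $D_{2,2}^2$ is estimated at a rate depending on the smaller of the two dimensions, in line with the lower complexity adaptation principle of optimal transport \cite{hsm}. Kato and Wang \cite{kw} added unbounded supports and minimax lower bounds. Further exponents were treated in \cite{low1,paliy}, and finite spaces in \cite{rioux}. The most general result is due to Leung, Okada and Wong \cite{low2}. For $q\ge1$, they bound the plug-in error of $D_{p,q}^p$ by $n^{-(p\wedge2)/(d\vee2(p\wedge2))}$, up to a logarithm at the critical dimension. They assume that one space lies in a $d$-dimensional Riemannian manifold and that the other has polynomial covering numbers.

Outside these settings, one can use the triangle inequality together with Wasserstein rates \cite{dudley,wb}. The resulting bound is governed by the more complicated space. It gives nothing uniform over trees, planar graphs or subsets of a Hilbert space, all of which may contain arbitrarily large separated sets.

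This paper identifies the quantity that governs the problem on every space, proves matching upper and minimax lower bounds in terms of it, and characterizes the classes of spaces on which GW can be estimated at all.

\subsection{Setting and main results}\label{sec:setting}

Fix $p\ge1$ and $q>0$. Unless stated otherwise, $C$ denotes a positive constant that depends only on $p$ and may change between occurrences.

We work with \emph{networks} $(\X,\omega_\X,\mu)$ \cite{cm,sturm}. Here $\X$ is a standard Borel space, $\omega_\X:\X^2\to[0,1]$ is symmetric and measurable, and $\mu\in\PP(\X)$ is a probability measure. We refer to a network by its measure. For two networks, set
\[
J(\gamma)=\iint|\omega_\X(x,x')-\omega_\Y(y,y')|^p\,d\gamma(x,y)\,d\gamma(x',y'),\qquad
D(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}J(\gamma)^{1/p}.
\]
By the gluing lemma, $D$ satisfies the triangle inequality. A metric space always carries the kernel $\omega_\X=d_\X^q$, so that $D=D_{p,q}$.

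For real $k\ge1$, define the \emph{quantization number}
\[
\qe_k(\mu)=\inf\bigl\{D(\mu,\mu'):\ \mu'\text{ is a finite network whose points all have mass at least }1/k\bigr\}.
\]
This is the GW quantization error of \cite{be} with an added constraint on the masses, which every empirical measure of size at most $k$ satisfies. The numbers $\qe_k\le1$ decrease to $0$, because the conditional expectations of $\omega_\X$ along a generating sequence of finite partitions converge in $L^p(\mu\otimes\mu)$. Put
\begin{equation}\label{eq:r}
\qr_n(\mu)=\sum_{j\ge0:\ 2^j\le n}\Bigl(\frac{2^j}{n}\Bigr)^{1/(2p)}\qe_{2^j}(\mu),\qquad
\beta_n=\Bigl(\frac{\log^2n}{\sqrt n}\Bigr)^{1/p}.
\end{equation}
Then $\qr_n\le C$ and $\qr_n\to0$. If $\qe_k=O(k^{-1/d})$, then $\qr_n=O(n^{-1/(d\vee2p)})$, with an extra factor $\log n$ when $d=2p$.

\medskip\noindent\emph{A single space.}
The first theorem has no geometric hypothesis on either network.

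\begin{theorem}[Plug-in bounds]\label{thm:plug}
For all networks $\mu,\nu$ and all $n,m\ge2$,
\begin{equation}\label{eq:upper}
\E\bigl|D(\hat\mu_n,\hat\nu_m)-D(\mu,\nu)\bigr|\le C\bigl[\qr_{n\wedge m}(\mu)\wedge\qr_{n\wedge m}(\nu)+\beta_{n\wedge m}\bigr].
\end{equation}
Conversely, if $\nu=\mu$, the left side converges as $m\to\infty$ to a limit that is at least $\qe_n(\mu)$.
\end{theorem}

In particular, let $0<a<1/(2p)$. The plug-in error is $O((n\wedge m)^{-a})$, uniformly over the second space, \emph{if and only if} $\qe_k(\mu)=O(k^{-a})$.

\medskip\noindent\emph{A class of spaces.}
Let $\XX$ be any class of complete separable metric spaces of diameter at most $1$, one of which has two distinct points. Its minimax risk is
\[
\RR_n(\XX)=\sup_{\X\in\XX}\ \sup_{\Y}\ \inf_{\hat D}\ \sup_{\mu\in\PP(\X),\,\nu\in\PP(\Y)}\E\bigl|\hat D-D(\mu,\nu)\bigr|.
\]
Here $\Y$ ranges over all complete separable metric spaces of diameter at most $1$. The estimator $\hat D$ knows both spaces and receives $n$ samples from each measure. Let $\qe_k(\XX)$ be the supremum of $\qe_k(\mu)$ over $\X\in\XX$ and $\mu\in\PP(\X)$, and define the \emph{quantization dimension}
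\[
d(\XX)=\inf\{v>0:\ \qe_k(\XX)=O(k^{-1/v})\}\in[0,\infty].
\]
All upper bounds on $\RR_n$ below are attained by the plug-in estimator, which uses only the two distance matrices. All lower bounds hold already when $\Y=\X$ and $\nu$ is known.

\begin{theorem}[Minimax rate]\label{thm:minimax}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every class $\XX$,
\[
\limsup_{n\to\infty}\frac{\log\RR_n(\XX)}{\log n}=-\frac1{d(\XX)\vee2p}.
\]
\item If $\qe_k(\XX)\asymp k^{-1/d}$ with $d>2p$, then
$n^{-1/d}(\log n)^{-B}\lesssim\RR_n(\XX)\lesssim n^{-1/d}$ for some $B=B(p,d)$.
\end{enumerate}
\end{theorem}

The next theorem decides when $\RR_n(\XX)\to0$. Let $\fat(\eps)$ be the supremum of the integers $v\ge0$ with the following property. Some $\X\in\XX$ contains points $a_1,\dots,a_v$ and $(x_\sigma)_{\sigma\in\{\pm1\}^v}$ such that, for suitable $t_1,\dots,t_v\in\R$,
\begin{equation}\label{eq:shatter}
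\sigma_i\bigl(d_\X(x_\sigma,a_i)^q-t_i\bigr)\ge\eps\qquad\text{for all }\sigma\text{ and }i.
\end{equation}
This is the fat-shattering dimension \cite{abch} of the distance functions. Let $n^*(\eps)$ be the least $n\ge2$ with $\RR_n(\XX)\le\eps$, or $\infty$ if there is none.

\begin{theorem}[When estimation is possible]\label{thm:fat}
We have $\RR_n(\XX)\to0$ if and only if $\fat(\eps)<\infty$ for every $\eps>0$. Quantitatively, for $0<\eps<1$,
\[
C^{-1}\eps^p\exp\bigl(\fat(C\eps)/16\bigr)\le n^*(\eps)\le(2/\eps)^{C(1+\fat(\eps/C))}.
\]
\end{theorem}

\medskip\noindent\emph{Examples.}
Graphs below are finite and connected, have arbitrary positive edge lengths, and carry the shortest-path metric. A metric has \emph{negative type} if its square root embeds isometrically in a Hilbert space. Subsets of Hilbert spaces and of $L^1$ have this property.

\begin{corollary}\label{cor:ex}
Let $p\ge1$ and $q>0$, and let all diameters be at most $1$. Constants may depend on $p$, $q$, $d$ and $h$.
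\begin{enumerate}[label=\textup{(\alph*)}]
\item On a ball of $\R^d$ of diameter $1$, $\RR_n$ has order $n^{-1/(d\vee2p)}$ up to a power of $\log n$, and the upper bound has no logarithm if $d>2p$. For $q\ge1$, the upper bound holds on every space with covering numbers $O(\eps^{-d})$, with a constant depending on the covering bound.
\item On the class of all trees, $\RR_n$ has order $n^{-1/(2p)}$ up to a power of $\log n$.
\item On the class of graphs without a $K_h$ minor, $h\ge4$, we have $\RR_n\lesssim n^{-1/(p(h-1))}$. For $p=1$ this is sharp up to a power of $\log n$. Planar graphs satisfy the upper bound with $h=5$.
\item On the class of all spaces of negative type, $\RR_n\asymp(\log n)^{-1/2}$. The same holds on a ball of $\ell_2$ of diameter $1$.
\item On a ball of $c_0$ of diameter $1$, $\RR_n$ does not tend to $0$.
\end{enumerate}
\end{corollary}

In (b)--(d), the empirical measure does not converge uniformly in Wasserstein distance at any rate. So GW is statistically much easier than optimal transport on these classes.

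Our results concern the distance $D_{p,q}$, whereas \cite{low2} concerns its $p$-th power. For $p=1$ and $d>2$, Corollary~\ref{cor:ex}(a) gives their rate with no manifold structure and no assumption on $\Y$. For $p>2$ and $d>4$, it improves the rate $n^{-2/(pd)}$ that their theorem implies for the distance. In Euclidean space it also covers $q<1$. We do not recover their finer bounds on $D_{p,q}^p$ for $p>1$, which use smoothness, and in low dimension we lose logarithms that they do not.

Two lines of work in graph theory are close to ours. When $\X$ is a fixed finite space, \eqref{eq:upper} is a sampling theorem for dense partition problems, as studied in \cite{afkk,bclsv}. For Max-Cut and constraint satisfaction over a fixed alphabet, the optimal error $n^{-1/2}$ was recently obtained in \cite{bk,bw}. Here the alphabet $\X$ is infinite in general, and the mass of every label is prescribed. Also, Lov\'asz and Szegedy \cite{ls} related the VC dimension of a graphon to the geometry of its rows. That idea underlies the upper bound in Theorem~\ref{thm:fat}.

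\subsection{Proof overview}\label{sec:overview}

\subsubsection*{Step 1: quantization and transport}
We identify $x\in\X$ with its row $\omega_\X(x,\cdot)\in L^p(\mu)$. Quantizing the network also quantizes the law of the rows. A multiscale transport argument in the style of \cite{dudley,wb} then bounds $\E D(\hat\mu_n,\mu)$ in terms of $\qr_n(\mu)$. By sampling from a nearly optimal coupling, this also shows that the plug-in estimator cannot be much too large.

\subsubsection*{Step 2: halving and local duality}
The main difficulty is to show that the estimator cannot be much too small. The optimal coupling is fitted to the sample from $\Y$, and $\Y$ admits no approximation that we can use. We replace $\mu$ by a quantizer and compare a sample of size $2M$ from $\nu$ with a random half of it. Given the larger sample, both spaces are finite. The local duality of \cite{low2} bounds the change in $D^p$ by a Rademacher process indexed by potentials on the sample.

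\subsubsection*{Step 3: comparison of potentials}
We retain the transport plan that comes with each pair of potentials. Complementary slackness then bounds the $L^2$ distance between two potentials on $\Y$ by the $L^2(\mu)$ distance between their conjugates, plus the distance between their costs. The Sudakov--Fernique inequality moves the problem to $\X$, where Step~1 applies. The costs contribute only $\log^2M/\sqrt M$. We also retain the value of the plan, which localizes the bound and gives the sharp exponent for $D$ when $p>1$.

\subsubsection*{Step 4: lower bounds}
Given any $\mu$, we construct two random measures that $n$ samples cannot distinguish, using moment matching as in \cite{wy,nwr}. One is close to $\mu$. The other consists of heavy atoms, so it is far from $\mu$ by the definition of $\qe_k$. Estimates of $\qe_k$ by covering and shattering then give Theorem~\ref{thm:fat} and the examples.

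\subsection{Organization}
Section~\ref{sec:quant} carries out Step~1. Section~\ref{sec:upper} carries out Steps~2 and~3 and proves Theorem~\ref{thm:plug}. Section~\ref{sec:lower} proves Theorem~\ref{thm:minimax}, and Section~\ref{sec:examples} proves Theorem~\ref{thm:fat} and Corollary~\ref{cor:ex}. Appendix~\ref{app} states the external results we use and proves one Gaussian lemma.

\section{Quantization and transport}\label{sec:quant}

Fix a network $(\X,\omega,\mu)$. For $x,x'\in\X$ and $\lambda\in\PP(\X)$, write
\[
\phi_x=\omega(x,\cdot),\qquad \rho_\lambda(x,x')=\|\phi_x-\phi_{x'}\|_{L^p(\lambda)},\qquad \rho=\rho_\mu .
\]

\begin{lemma}[Quantizing the rows]\label{lem:rows}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Let $(\Z,\omega',\mu')$ be a finite network and $\gamma\in\Pi(\mu,\mu')$. There are measurable functions $\phi_z:\X\to[0,1]$, $z\in\Z$, with $\int\|\phi_x-\phi_z\|_{L^p(\mu)}^p\,d\gamma(x,z)\le J(\gamma)$.
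\item Partition $\X$ into finitely many blocks of mass at least $1/k$, and let $h_x\in L^p(\mu)$ depend only on the block containing $x$. Then $\qe_k(\mu)^p\le4^p\int\|\phi_x-h_x\|_{L^p(\mu)}^p\,d\mu(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), set $\phi_z(a)=\int\omega'(z,z')\,\gamma(dz'\mid a)$ and apply Jensen's inequality. For (ii), let $E_1$ and $E_2$ average over blocks in the first and second variable. Both are contractions of $L^p(\mu\otimes\mu)$. The function $h(x,a)=h_x(a)$ is fixed by $E_1$, so $\|\omega-E_1\omega\|\le2\|\omega-h\|$. By symmetry, $\|\omega-E_2\omega\|$ obeys the same bound. Hence $\|\omega-E_1E_2\omega\|\le4\|\omega-h\|$, and $E_1E_2\omega$ defines a network on the blocks.
\end{proof}

For finite measures $\alpha,\alpha'$ of equal mass, let $W_\lambda(\alpha,\alpha')$ be the infimum of $(\int\rho_\lambda^p\,d\pi)^{1/p}$ over their couplings. For a signed measure $\xi$ of total mass zero, put $w_\lambda(\xi)=W_\lambda(\xi^+,\xi^-)$. Leaving common mass in place shows that $W_\lambda(\alpha,\alpha')\le w_\lambda(\alpha-\alpha')$.

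\medskip\noindent\emph{A multiscale bound.}
Let $N=2^{j_0}$ and $\eta>0$, and put $\bar e_j=\qe_{2^j}(\mu)+\eta$. For $0\le j\le j_0$, choose a finite network $(\Z_j,\mu_j)$ with masses at least $2^{-j}$ and a coupling $\gamma_j\in\Pi(\mu,\mu_j)$ with $J(\gamma_j)\le\bar e_j^p$. Set $(\Z_{j_0+1},\mu_{j_0+1})=(\X,\mu)$. The functions $\phi_z$ of Lemma~\ref{lem:rows}(i) extend $\rho_\lambda$, and hence $W_\lambda$, to the disjoint union of the $\Z_j$. Gluing the $\gamma_j$ along $\X$ gives Markov kernels $P_j$ from $\Z_{j+1}$ to $\Z_j$ with
\begin{equation}\label{eq:kernels}
\mu_{j+1}P_j=\mu_j,\qquad \iint\rho(z,z')^p\,P_j(z,dz')\,d\mu_{j+1}(z)\le(2\bar e_j)^p .
\end{equation}
Given $\xi$ on $\X$ of total mass zero, let $\xi_{j_0+1}=\xi$ and $\xi_j=\xi_{j+1}P_j$. Since $\Z_0$ is a single point, $\xi_0=0$. Apply the triangle inequality to $\xi_{j+1}^+$, $\xi_{j+1}^+P_j$, $\xi_{j+1}^-P_j$, $\xi_{j+1}^-$, and use $W_\lambda(\xi_{j+1}^+P_j,\xi_{j+1}^-P_j)\le w_\lambda(\xi_j)$. Summing over $j$ gives
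\begin{equation}\label{eq:chain}
w_\lambda(\xi)\le2\sum_{j=0}^{j_0}I_j^{1/p},\qquad I_j=\iint\rho_\lambda(z,z')^p\,P_j(z,dz')\,d|\xi_{j+1}|(z).
\end{equation}

Call a random signed measure $\xi$ on $\X$ \emph{$s$-small} if $\xi(\X)=0$ and $\E(\int h\,d\xi)^2\le s^2\int h^2\,d\mu$ for all bounded measurable $h$. For $j\le j_0$ and $z\in\Z_j$, we have $\xi_j(z)=\int h\,d\xi$ with $0\le h\le1$ and $\int h\,d\mu=\mu_j(z)$. Therefore an $s$-small $\xi$ satisfies
\begin{equation}\label{eq:atom}
\bigl(\E\,\xi_j(z)^2\bigr)^{1/2}\le s\sqrt{\mu_j(z)}\le s\,2^{j/2}\mu_j(z).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $N$ be a power of two, and let $\mu$ be finite with masses at least $1/N$. If $\xi$ is $s$-small, then $(\E\,w_\mu(\xi)^p)^{1/p}\le C(s^2N)^{1/(2p)}\qr_N(\mu)$.
\end{lemma}

\begin{proof}
Here \eqref{eq:atom} also holds for $j=j_0+1$. With $\lambda=\mu$, \eqref{eq:kernels} gives $\E I_j\le s2^{(j+1)/2}(2\bar e_j)^p$. Apply Minkowski's inequality to \eqref{eq:chain} and let $\eta\to0$.
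\end{proof}

\begin{proposition}\label{prop:one}
Let $\mu$ be any network, and let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$. Take finitely many weights $\alpha_i\ge0$ with $\alpha=\sum\alpha_i\le1$, and set $s^2=\sum\alpha_i^2$ and $\tilde\mu=(1-\alpha)\mu+\sum\alpha_i\delta_{X_i}$. If $N$ is a power of two and $s^2N\le1$, then
\[
\E D(\tilde\mu,\mu)\le C\bigl[(\alpha^2+s^2N)^{1/(2p)}\,\qr_N(\mu)+s^{2/p}\bigr].
\]
In particular, $\E D(\hat\mu_n,\mu)\le C[\qr_N(\mu)+N^{-1/p}]$ for $n\ge N$.
\end{proposition}

\begin{proof}
Let $\xi=\tilde\mu-\mu$, which is $s$-small, and let $\lambda=(\mu+\tilde\mu)/2$. For $\pi\in\Pi(\tilde\mu,\mu)$, changing one argument of $\omega$ at a time gives $J(\pi)^{1/p}\le\|\rho_{\tilde\mu}\|_{L^p(\pi)}+\|\rho_\mu\|_{L^p(\pi)}$. Thus $D(\tilde\mu,\mu)\le4w_\lambda(\xi)$, and it remains to bound the terms of \eqref{eq:chain}.

For fixed $z,z'$, we have $\rho_\lambda(z,z')^p=\rho(z,z')^p+\frac12\int|\phi_z-\phi_{z'}|^p\,d\xi$. Its root mean square is at most
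\[
\rho(z,z')^p+\tfrac12s\rho(z,z')^{p/2}\le2\rho(z,z')^p+s^2 .
\]
By Cauchy--Schwarz, \eqref{eq:kernels} and \eqref{eq:atom},
\[
\E I_j\le s2^{(j+1)/2}\bigl[2(2\bar e_j)^p+s^2\bigr]\qquad(j<j_0).
\]
For $j=j_0$, use $|\xi|\le\alpha\mu+\sum\alpha_i\delta_{X_i}$. For fixed $x$ and $z$ we have $\E\rho_\lambda(x,z)^p=\rho(x,z)^p$, while $\E[\rho_\lambda(X_i,z)^p\mid X_i]\le\rho(X_i,z)^p+\alpha_i$. Hence $\E I_{j_0}\le2\alpha(2\bar e_{j_0})^p+s^2$. Sum the $p$-th roots of these bounds, use $s^2N\le1$ and $\qe_N\le\qr_N$, and let $\eta\to0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

The main estimate compares nested samples of sizes $M$ and $2M$.

\begin{proposition}[Halving]\label{prop:halve}
Let $N\ge2$ be a power of two, let $\mu$ be a finite network with masses at least $1/N$, and let $\nu$ be any network. For $M\ge N$,
\[
\E\bigl(D(\mu,\hat\nu_{2M})-D(\mu,\hat\nu_M)\bigr)_+\le C(a+\beta_M),\qquad a:=(N/M)^{1/(2p)}\qr_N(\mu).
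\]
\end{proposition}

Sections~\ref{sec:dual}--\ref{sec:width} prove this proposition, and Section~\ref{sec:complete} deduces Theorem~\ref{thm:plug}.

\subsection{Local duality}\label{sec:dual}

Index the $2M$ observations by $\Y_0=\{1,\dots,M\}\times\{\pm1\}$, condition on them, and give $\Y_0$ the induced kernel $\omega_\Y$. For independent uniform signs $\sigma_1,\dots,\sigma_M$ and $t\in[0,1]$, define
\[
\nu_t(i,\pm1)=\frac{1\pm t\sigma_i}{2M},\qquad V_t=D(\mu,\nu_t)^p,\qquad D_t=V_t^{1/p}.
\]
Unconditionally, $(D_0,D_1)$ has the law of $(D(\mu,\hat\nu_{2M}),D(\mu,\hat\nu_M))$. The number $D_0$ does not depend on the signs. Until the end of Section~\ref{sec:width}, expectations are conditional on the observations.

For $\gamma\in\PP(\X\times\Y_0)$, let
\[
c_\gamma(x,y)=2\int|\omega_\X(x,x')-\omega_\Y(y,y')|^p\,d\gamma(x',y')\in[0,2].
\]
For $t<1$, call a triple of functions $(c,f,g)$ \emph{$t$-admissible} if the following conditions hold.
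\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item Either $c=c_\gamma$ for some $\gamma$ with first marginal $\mu$, or $c=0$.
\item $f(x)+g(y)\le c(x,y)$ on $\X\times\Y_0$, and $\int f\,d\mu=0$.
\item Equality holds in (A2) on the support of some $\pi\in\PP(\X\times\Y_0)$ that has first marginal $\mu$, has second marginal at least $(1-t)\nu_0$, and satisfies $\int c\,d\pi\le2V_0$.
\end{enumerate}
The set $\mathcal A_t$ of these triples does not depend on the signs, increases with $t$, and contains $(0,0,0)$. Every point of $\X$ and of $\Y_0$ occurs in the support of $\pi$. It follows that $f$ has oscillation at most $2$, so $|f|\le2$ and $|g|\le4$.

\begin{lemma}\label{lem:dual}
For every choice of signs,
\[
(V_0-V_1)_+\le\int_0^1\sup_{(c,f,g)\in\mathcal A_t}\int g\,d(\nu_0-\nu_1)\,dt .
\]
\end{lemma}

\begin{proof}
Changing a marginal by $\delta$ in total variation changes $D^p$ by at most $2\delta$, so $t\mapsto V_t$ is Lipschitz. Suppose $V_1<V_0$, and let $t_0$ be the last time at which $V_t=V_0$. Then $V_0-V_1=-\int_{t_0}^1V_t'\,dt$. The supremum in the statement is nonnegative. It therefore suffices to find, at every point of differentiability $t\in(t_0,1)$, a triple in $\mathcal A_t$ with $-V_t'\le\int g\,d(\nu_0-\nu_1)$.

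We use the argument of \cite[Section~2]{low2}. Let $\gamma$ minimize $J$ on $\Pi(\mu,\nu_t)$, and put $c=c_\gamma$. For $0<h<t$, let $\pi_h$ and $(f_h,g_h)$ be an optimal plan and optimal potentials for the linear transport problem with cost $c$ between $\mu$ and $\nu_{t-h}$, normalized by $\int f_h\,d\mu=0$. For $u\in(0,1]$, the measure $\gamma+u(\pi_h-\gamma)$ couples $\mu$ and $\nu_{t-uh}$. Expanding $J$ gives
\[
V_{t-uh}-V_t\le u\int c\,d(\pi_h-\gamma)+4u^2\le uh\int g_h\,d(\nu_0-\nu_1)+4u^2,
\]
because $\int c\,d\pi_h=\int g_h\,d\nu_{t-h}$ and $\int c\,d\gamma\ge\int g_h\,d\nu_t$. Letting $u\to0$ yields $-V_t'\le\int g_h\,d(\nu_0-\nu_1)$.

Both marginals of $\pi_h$ have full support, so $|f_h|\le2$ and $|g_h|\le4$ as above. Let $(\pi,f,g)$ be a limit point of $(\pi_h,f_h,g_h)$ as $h\to0$. Then (A2) holds, with equality on the support of $\pi\in\Pi(\mu,\nu_t)$. Moreover, $\nu_t\ge(1-t)\nu_0$ and
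\[
\int c\,d\pi=\int g\,d\nu_t\le\int c\,d\gamma=2V_t\le2V_0 .
\]
So $(c,f,g)\in\mathcal A_t$, and this triple satisfies the required inequality.
\end{proof}

\subsection{\texorpdfstring{From potentials on $\Y$ to potentials on $\X$}{From potentials on Y to potentials on X}}\label{sec:compare}

Let $(G_x)_{x\in\X}$ be independent standard Gaussian variables, and set
\[
\Gamma_t=\frac1{\sqrt M}\,\E\sup_{(c,f,g)\in\mathcal A_t}\sum_{x\in\X}\sqrt{\mu(x)}\,G_xf(x).
\]

\begin{lemma}[Comparison]\label{lem:compare}
For $t<1$,
\[
\E\sup_{(c,f,g)\in\mathcal A_t}\int g\,d(\nu_0-\nu_1)\le\frac C{\sqrt{1-t}}\bigl(\Gamma_t+\beta_M^p\bigr).
\]
\end{lemma}

\begin{proof}
Take $(c,f,g)$ and $(c',f',g')$ in $\mathcal A_t$, and let $\pi'$ be the measure in (A3) for the second triple. On the support of $\pi'$,
\[
g(y)-g'(y)\le[c(x,y)-f(x)]-[c'(x,y)-f'(x)]\le\|c-c'\|_\infty+|f(x)-f'(x)| .
\]
Integrate the square of the positive part against $\pi'$, and repeat with the triples exchanged. The conditions on the marginals give
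\begin{equation}\label{eq:increments}
\|g-g'\|_{L^2(\nu_0)}^2\le\frac4{1-t}\Bigl(\|c-c'\|_\infty^2+\|f-f'\|_{L^2(\mu)}^2\Bigr).
\end{equation}

We have $\int g\,d(\nu_0-\nu_1)=\frac1{2M}\sum_i\sigma_i[g(i,-1)-g(i,1)]$. By Jensen's inequality, replacing the $\sigma_i$ by standard Gaussian variables costs at most a factor $\sqrt{\pi/2}$ in the expected supremum. The increments of the resulting Gaussian process have variance at most $\|g-g'\|_{L^2(\nu_0)}^2/M$.

Let $H=|\X\times\Y_0|\le2M^2$. All costs in (A1) lie in the convex hull of $0$ and the $H$ vectors $c_{\delta_z}\in[0,2]^H$, $z\in\X\times\Y_0$. Lemma~\ref{lem:gauss} provides a centered Gaussian process $(Z_c)$, which we take independent of $(G_x)$, with $\E(Z_c-Z_{c'})^2\ge\|c-c'\|_\infty^2$ and $\E\sup_cZ_c\le C\log^2M$. By \eqref{eq:increments}, the process
\[
\frac2{\sqrt{(1-t)M}}\Bigl(Z_c+\sum_x\sqrt{\mu(x)}\,G_xf(x)\Bigr)
\]
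has larger increments than the previous one. The Sudakov--Fernique inequality completes the proof.
\end{proof}

\subsection{\texorpdfstring{Potentials on $\X$}{Potentials on X}}\label{sec:width}

\begin{lemma}[Localized width]\label{lem:width}
For $t<1$, we have $\Gamma_t\le Ca(D_0+a)^{p-1}$.
\end{lemma}

\begin{proof}
\emph{Regularity.} Let $(c,f,g)\in\mathcal A_t$, with $\pi$ as in (A3), and put $\Delta=(c/2)^{1/p}$. If $c=c_\gamma$, then $\Delta(x,y)$ is the $L^p(\gamma)$ distance between the rows of $x$ and $y$. Since $\gamma$ has first marginal $\mu$,
\[
\Delta(x,y)\le\Delta(x',y)+\rho(x,x').
\]
This also holds when $c=0$. Let $\tau(x')$ be the least value of $\Delta(x',y)$ over those $y$ with $\pi(x',y)>0$. Then $\|\tau\|_{L^p(\mu)}\le D_0$ by (A3). Using the minimizing $y$,
\[
f(x)-f(x')\le c(x,y)-c(x',y)\le2p\,\rho(x,x')\bigl(\tau(x')+\rho(x,x')\bigr)^{p-1}.
\]
Let $\xi$ have total mass zero and satisfy $|\xi|\le B\mu$. Integrating against an optimal coupling of $\xi^+$ and $\xi^-$, and applying H\"older's inequality, we get
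\begin{equation}\label{eq:local}
\int f\,d\xi\le2p\,w_\mu(\xi)\bigl(B^{1/p}D_0+w_\mu(\xi)\bigr)^{p-1}.
\end{equation}

\emph{Decomposing the Gaussian weights.} For integers $l\ge1$, let $G_x^{(l)}=G_x\mathbf 1\{l-1\le|G_x|<l\}$. These variables are centered, and their variance satisfies $s_l^2\le l^2\exp(-(l-1)^2/2)$. Put
\[
\zeta^{(l)}=\sum_x\sqrt{\mu(x)/M}\;G_x^{(l)}\delta_x,\qquad \xi^{(l)}=\zeta^{(l)}-\zeta^{(l)}(\X)\,\mu .
\]
Since $\mu(x)\ge1/M$, we have $|\zeta^{(l)}|\le l\mu$ and hence $|\xi^{(l)}|\le2l\mu$. The measure $\xi^{(l)}$ is $(s_l/\sqrt M)$-small, so Lemma~\ref{lem:finite} gives $(\E\,w_\mu(\xi^{(l)})^p)^{1/p}\le Cs_l^{1/p}a$. Because $\int f\,d\mu=0$, the process defining $\Gamma_t$ equals $\sum_l\int f\,d\xi^{(l)}$. By \eqref{eq:local} and H\"older's inequality,
\[
\Gamma_t\le C\sum_{l\ge1}s_l^{1/p}a\bigl(l^{1/p}D_0+s_l^{1/p}a\bigr)^{p-1}\le Ca(D_0+a)^{p-1}.\qedhere
\]
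\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halve}]
Since $(1-t)^{-1/2}$ is integrable, Lemmas~\ref{lem:dual}--\ref{lem:width} give
\[
\E(V_0-V_1)_+\le C\bigl[a(D_0+a)^{p-1}+\beta_M^p\bigr].
\]
If $D_0\le a+\beta_M$, then $(D_0-D_1)_+\le a+\beta_M$. Otherwise, the inequality $(D_0-D_1)_+\le(V_0-V_1)_+/D_0^{p-1}$ shows that $\E(D_0-D_1)_+\le C(a+\beta_M)$. This bound does not depend on the observations, so it also holds unconditionally.
\end{proof}

\subsection{Completion of the upper bound}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:plug}]
Let $N$ be the largest power of two not exceeding $n\wedge m$. By symmetry, it suffices to bound the error by $C(\qr_N(\mu)+\beta_N)$. By the triangle inequality and Proposition~\ref{prop:one}, we may replace $\hat\mu_n$ by $\mu$. We bound the positive and negative parts of $D(\mu,\hat\nu_m)-D(\mu,\nu)$ separately.

\medskip\noindent\emph{Overestimation.}
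Let $\gamma\in\Pi(\mu,\nu)$, and realize the sample from $\nu$ as the second coordinates of an i.i.d.\ sample from $\gamma$. Its empirical measure $\hat\gamma_m$ couples an empirical measure $\hat\mu_m'$ of $\mu$ with $\hat\nu_m$. Therefore
\[
D(\mu,\hat\nu_m)\le D(\mu,\hat\mu_m')+J(\hat\gamma_m)^{1/p}.
\]
The $V$-statistic $J(\hat\gamma_m)$ has a kernel with values in $[0,1]$, so $\E|J(\hat\gamma_m)-J(\gamma)|\le Cm^{-1/2}$. Apply Proposition~\ref{prop:one} and let $J(\gamma)$ approach its infimum. This gives
\[
\E\bigl(D(\mu,\hat\nu_m)-D(\mu,\nu)\bigr)_+\le C\bigl(\qr_N(\mu)+N^{-1/(2p)}\bigr).
\]

\medskip\noindent\emph{Underestimation.}
Let $\eta>0$, and choose a finite network $\mu'$ with masses at least $1/N$ and $D(\mu,\mu')\le\qe_N(\mu)+\eta$. For $k\le N$, the triangle inequality gives $\qe_k(\mu')\le2\qe_k(\mu)+\eta$. Hence $\qr_N(\mu')\le2\qr_N(\mu)+C\eta$.

Proposition~\ref{prop:one}, applied to $\nu$, shows that $D(\mu',\hat\nu_M)\to D(\mu',\nu)$ in $L^1$ as $M\to\infty$. No rate is needed for this step. Summing Proposition~\ref{prop:halve} over $M=2^im$, $i\ge0$, yields
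\[
\E\bigl(D(\mu',\nu)-D(\mu',\hat\nu_m)\bigr)_+\le C\sum_{i\ge0}\bigl(2^{-i/(2p)}\qr_N(\mu')+\beta_{2^im}\bigr)\le C\bigl(\qr_N(\mu')+\beta_N\bigr).
\]
Replacing $\mu'$ by $\mu$ on the left costs at most $2(\qe_N(\mu)+\eta)$. Letting $\eta\to0$ proves \eqref{eq:upper}.

Finally, if $\nu=\mu$, then $\E D(\hat\mu_n,\hat\nu_m)\to\E D(\hat\mu_n,\mu)$ as $m\to\infty$. Every atom of $\hat\mu_n$ has mass at least $1/n$, so this limit is at least $\qe_n(\mu)$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

The following bound holds around every measure on every space.

\begin{proposition}\label{prop:lower}
Let $(\X,\omega,\mu)$ be a network, $n\ge2$ and $A\ge1$. Every estimator $\hat D$ based on $n$ samples from an unknown $\mu'\in\PP(\X)$ satisfies
\[
\sup_{\mu'\in\PP(\X)}\E\bigl|\hat D-D(\mu',\mu)\bigr|\ge\tfrac16\,\qe_{CAn\log^2n}(\mu)-CA^{-1/(2p)}\bigl(\qr_n(\mu)+n^{-1/p}\bigr).
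\]
\end{proposition}

\begin{proof}
After changing $C$, we may assume that $A\ge28$. Put
\[
L=\lceil\log_2n\rceil+13,\qquad \kappa=40n,\qquad M=4\kappa AL^2 .
\]

\paragraph{Step 1: constructing the priors.}
Let $v_0=1$ and $v_j=Aj^2$ for $1\le j\le L$. The Lagrange weights $\ell_j=\prod_{i\ne j}v_i/(v_i-v_j)$ satisfy $\sum_{j=0}^L\ell_jQ(v_j)=Q(0)$ for every polynomial $Q$ of degree at most $L$. For $j\ge1$,
\[
|\ell_j|=\frac1{v_j-1}\cdot\frac{2(L!)^2}{(L-j)!\,(L+j)!}\le\frac4{v_j}.
\]
Thus $\sum_{j\ge1}|\ell_j|\le7/A\le1/4$. Since $\sum_j\ell_j=1$, we have $0<\ell_0\le5/4$.

Let $\Xi_0,\dots,\Xi_L$ be independent Poisson point processes on $\X$ with intensities $(M|\ell_j|/v_j)\mu$. Define the random finite measures
\[
\Lambda_+=\sum_{j:\,\ell_j>0}\frac{v_j}M\,\Xi_j,\qquad \Lambda_-=\mu+\sum_{j:\,\ell_j<0}\frac{v_j}M\,\Xi_j .
\]
Let $\mu_\pm=\Lambda_\pm/\Lambda_\pm(\X)$, with $\mu_+=\mu$ if $\Lambda_+=0$.

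\paragraph{Step 2: separation.}
The mass $\Lambda_+(\X)$ has mean in $[1,5/4]$ and variance at most $\sum_j|\ell_j|v_j/M\le5L/M$. With probability at least $0.9$, it therefore lies in $[1/2,2]$. On this event, $\mu_+$ is finitely supported with masses at least $1/(2M)$, so
\begin{equation}\label{eq:far}
D(\mu_+,\mu)\ge\qe_{2M}(\mu).
\end{equation}

Next, $\Lambda_-(\X)\ge1$. Conditionally on the numbers of points of the $\Xi_j$, the measure $\mu_-$ has the form considered in Proposition~\ref{prop:one}. Its parameters satisfy $\E\alpha\le7/A$ and $\E s^2\le4L/M\le1/(40An)$. With probability at least $0.95$, we have $\alpha\le280/A$ and $s^2\le1/(An)$. Apply Proposition~\ref{prop:one} with the largest power of two $N\le n$, and then Markov's inequality. With probability at least $0.9$,
\begin{equation}\label{eq:near}
D(\mu_-,\mu)\le b:=CA^{-1/(2p)}\bigl(\qr_n(\mu)+n^{-1/p}\bigr).
\end{equation}

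\paragraph{Step 3: indistinguishability.}
Given $\Lambda_\pm$, observe a Poisson process with intensity $\kappa\Lambda_\pm$. Each point of $\Xi_j$ is observed a Poisson number of times, with mean $u_j=\kappa v_j/M\le1/4$. By the marking theorem, the observation has the law of $\sum_{i\ge1}i\,\Theta_i$, where the $\Theta_i$ are independent Poisson processes with intensities $\theta_i^\pm\mu$, and
\[
\theta_i^+-\theta_i^-=\kappa\Bigl(\sum_{j=0}^L\ell_jF_i(u_j)-F_i(0)\Bigr),\qquad F_i(u)=\frac{e^{-u}u^{i-1}}{i!}.
\]
The term $F_i(0)=\mathbf 1\{i=1\}$ comes from the summand $\mu$ in $\Lambda_-$.

Expand each $F_i$ in a power series. All terms of degree at most $L$ cancel. The absolute values of the coefficients of degree $r$, summed over $i$, are at most $2^r$. Hence the total variation distance between the two laws of the observation is at most
\[
\sum_i|\theta_i^+-\theta_i^-|\le\kappa\sum_j|\ell_j|\sum_{r>L}(2u_j)^r\le2\kappa2^{-L}\le0.01 .
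\]

\paragraph{Step 4: testing.}
Let $R$ be the maximal risk of $\hat D$. We may assume that $\delta=(\qe_{2M}(\mu)-b)/2$ is positive. If $\Lambda_\pm(\X)\ge1/2$, Chebyshev's inequality shows that at least $n$ points are observed, except with probability $0.03$. In that case, $n$ of them chosen at random are i.i.d.\ with law $\mu_\pm$. Apply $\hat D$ to these points and decide for $+$ when $\hat D\ge b+\delta$. If there are fewer than $n$ points, decide arbitrarily.

By \eqref{eq:far} and \eqref{eq:near}, each error probability is at most $0.13+R/\delta$. By Step~3, their sum is at least $0.99$. Thus $R\ge\delta/3$. Since $2M\le CAn\log^2n$, the proposition follows.
\end{proof}

We also need a bound for two points. Suppose two points of $\X$ are at distance $\delta>0$, and let $\mu_u$ give them masses $u$ and $1-u$. Under any coupling, the two kernels differ with probability at least $|2u(1-u)-3/8|$, so
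\[
D(\mu_u,\mu_{1/4})^p\ge\delta^{pq}\,|2u(1-u)-3/8| .
\]
Le Cam's two-point method, with $u=1/4$ and $u=1/4+1/(8\sqrt n)$, gives
\begin{equation}\label{eq:two}
\RR_n(\XX)\ge C^{-1}\delta^qn^{-1/(2p)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:plug}. For the lower bound in (b), take $A=(\log n)^{B'}$ with $B'(\frac1{2p}-\frac1d)>\frac2d$. Apply Proposition~\ref{prop:lower} to a measure $\mu$ that attains at least half of $\qe_{CAn\log^2n}(\XX)$. Since $\qr_n(\mu)\lesssim n^{-1/d}$, the positive term dominates for large $n$.

For (a), the case $d(\XX)\le2p$ follows from \eqref{eq:two}. Otherwise, set $a=1/d(\XX)\in[0,1/(2p))$. Fix $b>0$, and take $\theta>0$ so small that $b(\frac1{2p}-a-\theta)>2\theta$. By the definition of $d(\XX)$, we have $\qr_n(\mu)+n^{-1/p}\lesssim n^{-a+\theta}$ uniformly in $\mu$, while $\qe_k(\XX)\ge k^{-a-\theta}$ for arbitrarily large $k$. For such a $k$, let $n$ be the largest integer with $Cn^{1+b}\log^2n\le k$. Proposition~\ref{prop:lower} with $A=n^b$ gives
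\[
\RR_n(\XX)\ge n^{-(a+\theta)(1+b)-o(1)}-O\bigl(n^{-b/(2p)-a+\theta}\bigr).
\]
By the choice of $\theta$, the first term dominates. Let $\theta\to0$ and then $b\to0$.
\end{proof}

\section{Shattering and examples}\label{sec:examples}

\subsection{Estimates for the quantization numbers}

Let $\NN(\eps)$ be the least number of measurable sets of $\rho$-diameter at most $\eps$ that cover $\X$. Note that $\NN(1)=1$, and that $\rho$ can be much smaller than the metric of $\X$.

\begin{lemma}[Covering]\label{lem:cover}
For $k\ge1$ and every integer $j_0\ge0$,
\[
\qe_k(\mu)^p\le C\Bigl(2^{-j_0p}+\frac1k\sum_{j=0}^{j_0}2^{-jp}\NN(2^{-j})\Bigr).
\]
In particular, if $\NN(\eps)=O(\eps^{-v})$ with $v>p$, then $\qe_k(\mu)=O(k^{-1/v})$. In general, for $0<\eps\le1$,
\begin{equation}\label{eq:crude}
\qr_n(\mu)\le C\eps\qquad\text{whenever }n\ge\eps^{-3p}\NN(\eps/2).
\end{equation}
\end{lemma}

\begin{proof}
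For $j=j_0,j_0-1,\dots,0$ in turn, partition $\X$ into $\NN(2^{-j})$ cells of diameter at most $2^{-j}$. Whenever the unassigned part of a cell has mass at least $1/k$, make it a block, and use the row of one of its points as its center. After stage $j$, the unassigned mass is at most $\NN(2^{-j})/k$. At least one block is formed, and we attach the final remainder to any block. The mean $p$-th power of the distance from a row to its center is at most
\[
2^{-j_0p}+\frac1k\sum_{j<j_0}2^{-jp}\NN(2^{-j-1})+\frac1k .
\]
Lemma~\ref{lem:rows}(ii) gives the first claim. For the second, choose $2^{j_0}\asymp k^{1/v}$. For the third, take $\eps/2<2^{-j_0}\le\eps$ and $k=\eps^{-p}\NN(\eps/2)$, so that $\qe_k\le C\eps$. Splitting the sum \eqref{eq:r} at $2^j=k$ gives $\qr_n\le C(\qe_k+(k/n)^{1/(2p)})\le C\eps$.
\end{proof}

Lower bounds come from placing mass on reference points, a device also used in \cite{low2}.

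\begin{lemma}[Reference points]\label{lem:anchor}
Let $a_1,\dots,a_v\in\X$ and $\lambda\in\PP(\X)$, and put $\Phi(x)=(\omega(x,a_i))_{i\le v}$. Suppose every open $\ell_1$-ball of radius $r$ in $\R^v$ has $\Phi_\#\lambda$-mass at most $1/(2k)$. Then $\mu=\frac12\lambda+\frac1{2v}\sum_i\delta_{a_i}$ satisfies $\qe_k(\mu)\ge r/(8v)$.
\end{lemma}

\begin{proof}
A network competing in the definition of $\qe_k$ has at most $k$ points. Let $\phi_z$ be the corresponding functions from Lemma~\ref{lem:rows}(i). On a set of $\lambda$-mass at least $1/2$, the vector $\Phi(x)$ is at $\ell_1$-distance at least $r$ from every $(\phi_z(a_i))_i$. For such $x$, we have $\min_z\|\phi_x-\phi_z\|_{L^1(\mu)}\ge r/(2v)$. This set has $\mu$-mass at least $1/4$, and $L^p$ norms dominate $L^1$ norms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fat}}

\begin{proof}
By (F3) in Appendix~\ref{app}, $\NN(\eps)\le(4/\eps)^{C\fat(\eps/C)}$ uniformly over $\X\in\XX$ and $\mu\in\PP(\X)$. By \eqref{eq:crude} and Theorem~\ref{thm:plug}, the plug-in risk is at most $\eps$ for all $n\ge(2/\eps)^{C(1+\fat(\eps/C))}$.

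Conversely, suppose that \eqref{eq:shatter} holds with $v\ge1$ points, and let $\lambda$ be the law of $x_\sigma$ for uniform $\sigma$. If $\|\Phi(x_\sigma)-z\|_1<\eps v/4$, then $\sigma$ differs from the sign pattern of $z-t$ in fewer than $v/4$ places. By Hoeffding's inequality, this has probability at most $e^{-v/8}$. Lemma~\ref{lem:anchor} gives
\begin{equation}\label{eq:fatlower}
\qe_k(\XX)\ge\eps/32\qquad\text{for }1\le k\le\tfrac12e^{v/8}.
\end{equation}
Use this at scale $C\eps$, and apply Proposition~\ref{prop:lower} with $A=C\eps^{-2p}$ and $\qr_n\le C$. For every finite $v\le\fat(C\eps)$, we obtain $\RR_n(\XX)>\eps$ whenever $C\eps^{-2p}n\log^2n\le e^{v/8}$. Since $\log^2n\le n$, this proves the lower bound on $n^*(\eps)$. The equivalence follows from the two bounds.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ex}}

Constants may now also depend on $q$, $d$ and $h$. Each upper bound follows from an estimate of $\NN$, Lemma~\ref{lem:cover} and Theorem~\ref{thm:plug}.

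\medskip\noindent\emph{(a) Euclidean spaces.}
If $q\ge1$, then $\rho\le q\,d_\X$, so covering numbers $O(\eps^{-d})$ give $\NN(\eps)=O(\eps^{-d})$.

For $q<1$ and $\X\subseteq[0,1]^d$, we use adaptive subdivision as in \cite{bs}. Choose $r>d$ with $(1-q)r<d$. On a dyadic cube $Q$ of side $s$, the oscillation of $x\mapsto|x-a|^q$ is at most $o_Q(a):=Cs(s+\dist(a,Q))^{q-1}$. Summing over the cubes of side $s$,
\[
\sum_Q\|o_Q\|_{L^r(\mu)}^r\le Cs^{r-d}\sup_a\int_{[0,1]^d}|x-a|^{(q-1)r}\,dx\le Cs^{r-d}.
\]
At most $\min\{s^{-d},Cs^{r-d}\eps^{-r}\}$ of these cubes have $\|o_Q\|_{L^r(\mu)}>\eps$. Over all dyadic $s$, there are at most $C\eps^{-d}$ such cubes. Subdividing them partitions $\X$ into at most $C\eps^{-d}$ cells whose rows have $L^r(\mu)$-diameter at most $\eps$. If $p\le r$, this gives $\NN(\eps)\le C\eps^{-d}$. If $p>r$, then $\|\cdot\|_p^p\le\|\cdot\|_r^r$ for functions bounded by $1$, so $\NN(\eps)\le C\eps^{-p}$. In all cases, $\NN(\eps)\le C\eps^{-(d\vee2p)}$.

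For the lower bound, \eqref{eq:two} suffices when $d\le2p$. Otherwise, center the ball at $0$ and let $a_1,\dots,a_d$ be orthogonal vectors of length $1/2$. The derivative of $\Phi$ at $0$ is invertible, so $\Phi$ is bi-Lipschitz on a small cube around $0$. With $\lambda$ uniform on this cube, Lemma~\ref{lem:anchor} gives $\qe_k\ge C^{-1}k^{-1/d}$. Now apply Theorem~\ref{thm:minimax}(b).

\medskip\noindent\emph{(b), (c) Trees and excluded minors.}
Consider a graph without a $K_h$ minor, where $h=3$ for trees. We claim that its distance functions have pseudo-dimension at most $h-1$. The argument adapts the one for balls in \cite{cev,bt}.

Suppose that there are vertices $a_1,\dots,a_h$ and thresholds $t_i$ such that, for each $S\subseteq\{1,\dots,h\}$, some vertex $x_S$ has $u_i(x_S)\le0$ exactly for $i\in S$. Here $u_i=d_\X(\cdot,a_i)-t_i$. Let $U_i$ be the set of vertices $z$ for which $i$ is the smallest index minimizing $u_i(z)$. Along a shortest path to $a_i$, the function $u_i$ decreases at least as fast as every other $u_l$. Hence a shortest path from a vertex of $U_i$ to $a_i$ stays in $U_i$. Since $x_{\{i\}}\in U_i$, the set $U_i$ is connected and contains $a_i$. For the same reason, shortest paths from $x_{\{i,j\}}$ to $a_i$ and to $a_j$ stay in $U_i\cup U_j$. So an edge joins $U_i$ to $U_j$, and the sets $U_i$ form a $K_h$ minor. This contradiction proves the claim.

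Raising distances to the power $q$ does not change the pseudo-dimension. By (F4) and $\|\cdot\|_p^p\le\|\cdot\|_1$, we get $\NN(\eps)\le C\eps^{-p(h-1)}$. This proves the upper bounds. The lower bound for trees is \eqref{eq:two}.

For sharpness in (c), take a path of length $1/10$ with endpoints $a_1,a_2$, and $h-3$ further vertices $a_3,\dots,a_{h-1}$. For each point $(s,t,y_3,\dots,y_{h-1})$ of a finite grid in
\[
[0,\tfrac1{10}]\times[\tfrac1{20},\tfrac1{10}]\times[\tfrac25,\tfrac9{20}]^{h-3},
\]
add a vertex. Join it to position $s$ on the path by an edge of length $t$, and to each $a_i$, $i\ge3$, by an edge of length $y_i$. Deleting $a_3,\dots,a_{h-1}$ leaves a tree, so the graph has no $K_h$ minor. Its diameter is at most $1$. The distances from the new vertex to $a_1,\dots,a_{h-1}$ are
\[
s+t,\quad \tfrac1{10}-s+t,\quad y_3,\ \dots,\ y_{h-1}.
\]
Thus $\Phi$ is a bi-Lipschitz function of the grid point. Let $\lambda$ be uniform on the new vertices, with the grid fine enough in terms of $k$. Lemma~\ref{lem:anchor} gives $\qe_k(\XX)\ge C^{-1}k^{-1/(h-1)}$. For $p=1$, Theorem~\ref{thm:minimax}(b) applies.

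\medskip\noindent\emph{(d) Negative type.}
For $q\ge1$, we have $|s^q-t^q|\le q|s-t|$ on $[0,1]$, so it suffices to bound $\NN$ when $q\le1$. By Schoenberg's theorem (F5), $\omega(x,a)=\|u(x)-u(a)\|^2$ for a map $u$ into a Hilbert space. After a translation, $\|u\|\le1$. Then
\[
\rho(x,x')\le\bigl|\|u(x)\|^2-\|u(x')\|^2\bigr|+2\|u(x)-u(x')\|_*,\qquad
\|z\|_*^p:=\int|\langle z,u(a)\rangle|^p\,d\mu(a).
\]
A standard Gaussian vector $G$ in any finite-dimensional subspace satisfies $\E\|G\|_*\le C$. Applying (F2) in the span of a finite separated set shows that $\NN(\eps)\le\exp(C/\eps^2)$. By \eqref{eq:crude}, $\qr_n\le C(\log n)^{-1/2}$.

For the lower bound, take orthonormal $b_1,\dots,b_v\in\ell_2$, and set $a_i=b_i/2$ and $x_\sigma=-\sum_i\sigma_ib_i/(2\sqrt v)$. Then $\|x_\sigma-a_i\|^2=\frac12+\sigma_i/(2\sqrt v)$, so \eqref{eq:shatter} holds with $\eps=C^{-1}v^{-1/2}$. By \eqref{eq:fatlower}, $\qe_k(\XX)\ge C^{-1}(\log2k)^{-1/2}$. Proposition~\ref{prop:lower} with $A=n$ gives $\RR_n\ge C^{-1}(\log n)^{-1/2}$ for large $n$.

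\medskip\noindent\emph{(e) The space $c_0$.}
With $(b_i)$ the standard basis, let $a_i=b_i/2$ and $x_\sigma=-\frac12\sum_{i:\sigma_i=1}b_i$. Then $\|x_\sigma-a_i\|_\infty$ equals $1$ if $\sigma_i=1$ and $1/2$ otherwise. So $\fat((1-2^{-q})/2)=\infty$, and Theorem~\ref{thm:fat} applies.\qed

\appendix
\section{Auxiliary results}\label{app}

We use the following published results. Expected suprema of Gaussian processes are understood as suprema over finite subfamilies.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \emph{Sudakov--Fernique inequality} \cite[Chapter~3]{lt}. If $U$ and $U'$ are centered Gaussian processes with $\E(U_s-U_t)^2\le\E(U'_s-U'_t)^2$ for all $s,t$, then $\E\sup U\le\E\sup U'$.
\item \emph{Dual Sudakov inequality} \cite[Chapter~3]{lt}. Let $\|\cdot\|_*$ be a seminorm on a finite-dimensional Euclidean space, and let $G$ be a standard Gaussian vector. A subset of the Euclidean unit ball that is $\eps$-separated in $\|\cdot\|_*$ has at most $\exp(C(\E\|G\|_*/\eps)^2)$ elements, with $C$ absolute.
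\item \emph{Entropy and fat-shattering} (\cite{mv}; see also \cite{ms}). Let a class of measurable functions with values in $[0,1]$ have fat-shattering dimension $\fat(\cdot)$. For every probability measure $\mu$ and $0<\eps<1$, its $\eps$-separated subsets in $L^p(\mu)$ have at most $(2/\eps)^{C\fat(\eps/C)}$ elements, with $C$ depending only on $p$.
\item \emph{Haussler's bound} \cite{haussler}. The pseudo-dimension of a class is the largest number of pairs $(a_i,t_i)$ for which the sets $\{i:f(a_i)\le t_i\}$, with $f$ in the class, realize all subsets. If a class of measurable $[0,1]$-valued functions has pseudo-dimension at most $v$, its $\eps$-separated subsets in $L^1(\mu)$ have at most $C_v\eps^{-v}$ elements, for $0<\eps\le1$.
\item \emph{Schoenberg's theorem} \cite{schoenberg}. If $\sqrt{d_\X}$ embeds isometrically in a Hilbert space, then so does $\sqrt{d_\X^q}$ for $0<q\le1$.
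\end{enumerate}

\begin{lemma}[A Gaussian process dominating the costs]\label{lem:gauss}
Let $H\ge2$, and let $\mathcal C$ be the convex hull of at most $H+1$ vectors in $[0,2]^H$. There is a centered Gaussian process $(Z_c)_{c\in\mathcal C}$ with
\[
\E(Z_c-Z_{c'})^2\ge\|c-c'\|_\infty^2,\qquad \E\sup_{c\in\mathcal C}Z_c\le C\log^2H .
\]
\end{lemma}

\begin{proof}
We first use Maurey's sampling argument. Let $0<\delta\le1/2$. Given a convex combination, draw $\lceil2\delta^{-2}\log(4H)\rceil$ generators independently according to its weights. By Hoeffding's inequality and a union bound, their average is within $\delta$ of the combination in sup norm with positive probability. Together with a grid in $[0,2]^H$, this shows that $\mathcal C$ has a $\delta$-net whose cardinality has logarithm at most
\[
C\min\{\delta^{-2}\log^2H,\ H\log(3/\delta)\}.
\]
For $j\ge0$, let $T_j$ be such a net with $\delta=2^{-j-1}$, and let $p_j(c)\in T_j$ be within $2^{-j-1}$ of $c$. With independent standard Gaussian variables $G_{j,z}$, set
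\[
Z_c=\sum_{j\ge0}2^{1-j}G_{j,p_j(c)} .
\]
If $2^{-j}<\|c-c'\|_\infty\le2^{1-j}$, then $p_j(c)\ne p_j(c')$, which gives the first inequality. Finally,
\[
\E\sup_cZ_c\le\sum_{j\ge0}2^{1-j}\sqrt{2\log|T_j|}.
\]
Each term with $2^j\le H$ is at most $C\log H$, and the remaining terms sum to at most $C$.
\end{proof}

\end{document}
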